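\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bbot}{\mathbf{0}}
\newcommand{\btop}{\mathbf{1}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Set}[2]{\{\,#1\mid #2\,\}}
\newcommand{\Seq}[2]{\langle\,#1\mid #2\,\rangle}
\newcommand{\fin}[1]{\bigl\langle[#1]^{<\aleph_0},\subseteq\bigr\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\title{Basic ultrafilters on Cohen and random algebras}
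\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short common proof of the theorems of Brendle and Parente on ultrafilters which are not Tukey maximal. The argument makes almost no distinction between Cohen and random algebras. For the random algebra it weakens the hypothesis from $\Diamond$ to $\dd=2^{\aleph_0}$, and so answers their question whether the Continuum Hypothesis suffices.
\end{abstract}
\maketitle

\section{Introduction}

Isbell \cite{isbell} proved that some ultrafilter over $\omega$ has the largest possible Tukey type. Ultrafilters of smaller type are harder to come by: $P$-points are examples, as shown by Dobrinen and Todor\v{c}evi\'c \cite[Corollary 19]{dt}, but Cancino-Manr\'iquez and Zapletal \cite{cz} have built a model with no non-principal examples at all. The corresponding problem for complete Boolean algebras was taken up by Brendle and Parente \cite{bp}, whose main results in this direction are the following (numbered as in the arXiv version):
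\begin{itemize}
\item a coherent $P$-ultrafilter on a complete c.c.c.\ algebra $\B$ is never Tukey above $[\pi(\B)^+]^{<\aleph_0}$; hence, if $\dd=\abs{\B}=2^{\aleph_0}>\pi(\B)$, some non-principal ultrafilter on $\B$ is not Tukey maximal \cite[Theorem 4.6 and Corollary 4.7]{bp};
\item if $\Diamond$ holds, some ultrafilter on the random algebra is not Tukey maximal \cite[Theorem 5.2]{bp}.
\end{itemize}
Their two proofs use different methods. The first passes through a reformulation of coherence and a normal form for the elements of the ultrafilter. The second combines a $\Diamond$-sequence with an elementary submodel, Lebesgue's density theorem, and a triangular array of clopen sets. We obtain both results without these tools, from one property of ultrafilters: every sequence converging to $\btop$ has a bounded subsequence. Over $\omega$, this is the route taken in \cite[Section 3]{dt}. Our observation is that it remains available on Boolean algebras, for measure and category alike, once convergence is understood in the sense of the order.

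Section \ref{section:basic} defines this property and constructs ultrafilters which have it, assuming $\dd=2^{\aleph_0}$. In Section \ref{section:nonmax}, a counting argument shows that these ultrafilters are not Tukey maximal. This proves both existence results above and gives a positive answer to \cite[Question 5.3]{bp}, which asks whether $\Diamond$ can be replaced by $2^{\aleph_0}=\aleph_1$.

In Section \ref{section:coherent} we check that the property characterizes coherent $P$-ultrafilters, which recovers \cite[Theorem 4.6]{bp} in full. The proofs depend only on textbook facts about Boolean algebras and product measure. The results of \cite{bp} on the ultrafilter number are not discussed here.

\section{Basic ultrafilters}\label{section:basic}

Throughout, $\B$ is an infinite complete Boolean algebra and filters are proper. We start by recalling the ordering under consideration.

\begin{definition}[Tukey \cite{tukey}] For directed sets $D$ and $E$, write $D\le_{\mathrm T}E$ if there are maps $\varphi\colon D\to E$ and $\psi\colon E\to D$ such that $\varphi(d)\le e$ always implies $d\le\psi(e)$.
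\end{definition}

An ultrafilter $U$ on $\B$ is called \emph{Tukey maximal} if $\fin{\B}\le_{\mathrm T}\langle U,\ge\rangle$. We shall only need the easy half of the usual criterion \cite[Fact 12]{dt}.

\begin{remark}\label{remark:criterion} If $\varphi$ and $\psi$ witness $\fin{\kappa}\le_{\mathrm T}\langle U,\ge\rangle$, then the elements $u_\alpha=\varphi(\{\alpha\})$ of $U$ have the property that each $u\in U$ lies below $u_\alpha$ for only finitely many $\alpha<\kappa$. Indeed, $u\le u_\alpha$ implies $\alpha\in\psi(u)$.
\end{remark}

The name in the next definition is borrowed from Solecki and Todor\v{c}evi\'c \cite{st}. For $\B=\mathcal P(\omega)$, the condition appears in the remark following \cite[Theorem 14]{dt}.

\begin{definition} A sequence $\Seq{x_n}{n<\omega}$ in $\B$ \emph{converges to $\btop$} if
\[
\bigvee_{k<\omega}\bigwedge_{n\ge k}x_n=\btop.
\]
An ultrafilter $U$ on $\B$ is \emph{basic} if, for every sequence $\Seq{x_n}{n<\omega}$ in $U$ converging to $\btop$, there is an infinite $Z\subseteq\omega$ with $\bigwedge_{n\in Z}x_n\in U$.
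\end{definition}

Such sets $Z$ will be found by splitting into even and odd terms. This is a familiar device for $P$-points; compare the end of the proof of \cite[Theorem 4.6]{bp}, where a similar step is attributed to Kanamori.

\begin{lemma}\label{lemma:parity} Given a sequence $\Seq{x_n}{n<\omega}$ in $\B$ and a function $g\colon\omega\to\omega$, let
\[
w_g=\bigvee_{m<\omega}\ \bigwedge_{n\notin[m,g(m))}x_n.
\]
If an ultrafilter $U$ contains $w_g$, then $\bigwedge_{n\in Z}x_n\in U$ for some infinite $Z\subseteq\omega$.
\end{lemma}
\begin{proof} Choose $n_0<n_1<\cdots$ so that $n_{j+1}\ge g(m)$ whenever $m\le n_j$. Each interval $[m,g(m))$ contains at most one $n_j$, so it is disjoint from $\Set{n_{2j}}{j<\omega}$ or from $\Set{n_{2j+1}}{j<\omega}$. Therefore
\[
w_g\le\bigwedge_{j<\omega}x_{n_{2j}}\vee\bigwedge_{j<\omega}x_{n_{2j+1}},
\]
and one of the two meets belongs to $U$.
\end{proof}

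We now construct basic ultrafilters, using the dominating number $\dd$ as in Ketonen's construction of $P$-points \cite{ketonen}. By Proposition \ref{proposition:coherent} below, the statement is equivalent to an existence theorem of Star\'y \cite[Proposition 3.4]{stary}, but we prove it directly.

\begin{theorem}\label{theorem:exist} Assume $\dd=2^{\aleph_0}$. Every complete c.c.c.\ Boolean algebra of cardinality $2^{\aleph_0}$ carries a non-principal basic ultrafilter.
\end{theorem}
\begin{proof} Let $F_0$ be the filter generated by the complements of the members of an infinite maximal antichain. This filter is countably generated, and no ultrafilter extending it is principal. List all sequences converging to $\btop$ in order type $2^{\aleph_0}$. We build an increasing chain of filters $\Seq{F_\alpha}{\alpha\le 2^{\aleph_0}}$, taking unions at limits and adding one generator at each successor step. Thus, for $\alpha<2^{\aleph_0}$, the filter $F_\alpha$ has a base $G$ of cardinality less than $\dd$.

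Let $\Seq{x_n}{n<\omega}$ be the $\alpha$-th sequence. If some $x_n$ is not in $F_\alpha$, add $\neg x_n$. Otherwise, for all $b\in G$ and $m<\omega$ the element $b\wedge\bigwedge_{n<m}x_n$ is non-zero, so convergence gives $h_b(m)<\omega$ such that
\begin{equation}\label{eq:gap}
b\wedge\bigwedge_{n<m}x_n\wedge\bigwedge_{n\ge h_b(m)}x_n>\bbot.
\end{equation}
Since $\abs{G}<\dd$, there is $g\colon\omega\to\omega$ such that each $b\in G$ has $h_b(m)\le g(m)$ for some $m$. For that $m$, the element in \eqref{eq:gap} lies below $b\wedge w_g$. Hence $w_g$ meets every member of $F_\alpha$, and we add $w_g$.

Let $U$ be any ultrafilter extending the last filter of the chain. A sequence in $U$ converging to $\btop$ must have fallen under the second case, so Lemma \ref{lemma:parity} applies to it. Thus $U$ is basic.
\end{proof}

\begin{remark} Under $2^{\aleph_0}=\aleph_1$, and in particular under $\Diamond$, even Lemma \ref{lemma:parity} is unnecessary. In the second case above, write $G=\Set{b_j}{j<\omega}$ and use convergence to choose $n_0<n_1<\cdots$ with $b_j\wedge\bigwedge_{i<j}x_{n_i}\wedge\bigwedge_{n\ge n_j}x_n>\bbot$. Then $\bigwedge_{i<\omega}x_{n_i}$ meets every $b_j$, and can itself be added to the filter.
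\end{remark}

\section{Non-maximal ultrafilters on Cohen and random algebras}\label{section:nonmax}

Let $\pi(\B)$ denote the least cardinality of a dense subalgebra of $\B$. For an infinite cardinal $\lambda$, the \emph{Cohen algebra} $\C_\lambda$ is the completion of the algebra of clopen subsets of ${}^\lambda2$, and the \emph{random algebra} $\B_\lambda$ is the measure algebra of the usual product measure $\mu$ on ${}^\lambda2$. Both are complete and c.c.c., of cardinality $\lambda^{\aleph_0}$. There are $\lambda$ clopen sets; they are dense in $\C_\lambda$, and they approximate every element of $\B_\lambda$ arbitrarily well in measure.

Either kind of approximation is enough for the following theorem. The counting step in its proof is the usual argument for the existence of condensation points, which also occurs in \cite[Theorem 18]{dt} and \cite[Theorem 4.6]{bp}.

\begin{theorem}\label{theorem:main} Let $\lambda$ be an infinite cardinal, and suppose that either
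\begin{enumerate}
\item\label{case:category} $\B$ is a complete c.c.c.\ Boolean algebra with $\pi(\B)\le\lambda$, or
\item\label{case:measure} $\B=\B_\lambda$.
\end{enumerate}
If $U$ is a basic ultrafilter on $\B$, then $\fin{\lambda^+}\nleq_{\mathrm T}\langle U,\ge\rangle$.
\end{theorem}
\begin{proof} Let $\Seq{u_\alpha}{\alpha<\lambda^+}$ be any family in $U$. By Remark \ref{remark:criterion}, it suffices to find an element of $U$ which is below $u_\alpha$ for infinitely many $\alpha$.

We approximate each $u_\alpha$ by a sequence $\Seq{d(\alpha,n)}{n<\omega}$ from a fixed subalgebra $\D$ of cardinality at most $\lambda$. In case \eqref{case:category}, take $\D$ dense and, by the c.c.c., let the sequence be increasing with supremum $u_\alpha$. In case \eqref{case:measure}, let $\D$ consist of the classes of clopen sets and require $\mu(u_\alpha\mathbin{\triangle}d(\alpha,n))\le2^{-n}$.

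There are at most $\lambda$ sets of the form $\Set{\alpha<\lambda^+}{d(\alpha,n)=d}$, where $n<\omega$ and $d\in\D$, so some $\beta<\lambda^+$ belongs to none of the finite ones. We can therefore choose pairwise distinct ordinals $\alpha_n$ with $d(\alpha_n,n)=d(\beta,n)$ for all $n<\omega$. Then
\begin{equation}\label{eq:liminf}
u_\beta\le\bigvee_{k<\omega}\bigwedge_{n\ge k}u_{\alpha_n}.
\end{equation}
In case \eqref{case:category}, this holds because $d(\beta,k)\le d(\beta,n)=d(\alpha_n,n)\le u_{\alpha_n}$ for $n\ge k$. In case \eqref{case:measure}, it holds because
\[
\mu\Bigl(u_\beta\wedge\neg\bigwedge_{n\ge k}u_{\alpha_n}\Bigr)\le\sum_{n\ge k}\mu(u_\beta\mathbin{\triangle}u_{\alpha_n})\le\sum_{n\ge k}2^{1-n},
\]
which tends to $0$ as $k\to\infty$.

By \eqref{eq:liminf}, the elements $x_n=u_{\alpha_n}\vee\neg u_\beta$ of $U$ converge to $\btop$. As $U$ is basic, there is an infinite $Z\subseteq\omega$ with $\bigwedge_{n\in Z}x_n\in U$. Now $u_\beta\wedge\bigwedge_{n\in Z}x_n$ belongs to $U$ and lies below $u_{\alpha_n}$ for every $n\in Z$.
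\end{proof}

\begin{corollary}\label{corollary:main} Assume $\dd=2^{\aleph_0}$. Each of the following algebras carries a non-principal ultrafilter which is not Tukey maximal:
\begin{enumerate}
\item any complete c.c.c.\ Boolean algebra $\B$ with $\pi(\B)<\abs{\B}=2^{\aleph_0}$, such as $\C_\lambda$ for $\aleph_0\le\lambda<2^{\aleph_0}$;
\item the random algebra $\B_\lambda$, for $\aleph_0\le\lambda<2^{\aleph_0}$.
\end{enumerate}
\end{corollary}
\begin{proof} These algebras have cardinality $2^{\aleph_0}$, so Theorem \ref{theorem:exist} provides a non-principal basic ultrafilter. Theorem \ref{theorem:main} applies to it for some $\lambda$ with $\lambda^+\le2^{\aleph_0}$, and $\fin{\lambda^+}\le_{\mathrm T}\fin{2^{\aleph_0}}$.
\end{proof}

The first item is \cite[Corollary 4.7]{bp}. Since $\Diamond$ implies $\dd=2^{\aleph_0}=\aleph_1$, the second item with $\lambda=\aleph_0$ contains \cite[Theorem 5.2]{bp} and answers \cite[Question 5.3]{bp}. The bound on $\lambda$ is optimal, because all ultrafilters on $\C_{2^{\aleph_0}}$ and $\B_{2^{\aleph_0}}$ are Tukey maximal \cite[Theorem 2.12]{bp}.

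\section{Coherent $P$-ultrafilters}\label{section:coherent}

It remains to show that Theorem \ref{theorem:main} applies to every ultrafilter of the following kind.

\begin{definition}[{Star\'y \cite[Definition 3.1]{stary}}] Suppose $\B$ is complete and c.c.c. We call an ultrafilter $U$ on $\B$ a \emph{coherent $P$-ultrafilter} if, whenever $A$ is a maximal antichain and the sets $X_n\subseteq A$ satisfy $\bigvee X_n\in U$ for all $n<\omega$, there is $Y\subseteq A$ such that $\bigvee Y\in U$ and every $Y\setminus X_n$ is finite.
\end{definition}

The next proposition extends the characterization of $P$-points in \cite[Theorem 14]{dt}. The point of the proof is that a sequence converging to $\btop$ determines a maximal antichain of its own, which records the finitely many terms that fail.

\begin{proposition}\label{proposition:coherent} An ultrafilter $U$ on a complete c.c.c.\ Boolean algebra is a coherent $P$-ultrafilter if and only if it is basic.
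\end{proposition}
\begin{proof} $(\Longrightarrow)$ Let $\Seq{x_n}{n<\omega}$ be a sequence in $U$ converging to $\btop$. For finite $s\subseteq\omega$, put
\[
p_s=\bigwedge_{n\in s}\neg x_n\wedge\bigwedge_{n\notin s}x_n.
\]
These elements are pairwise disjoint and $\bigvee_{s\subseteq k}p_s=\bigwedge_{n\ge k}x_n$ for each $k<\omega$, so the non-zero $p_s$ form a maximal antichain. Moreover, $\bigvee\Set{p_s}{n\notin s}=x_n\in U$ for each $n$. Coherence therefore gives a family $T$ of finite sets such that $\bigvee_{s\in T}p_s\in U$ and each $n$ belongs to only finitely many members of $T$.

Choose $g(m)$ greater than all elements of those $s\in T$ which contain $m$. Every $s\in T$ is then included in some $[m,g(m))$: take $m=\min s$ if $s\neq\emptyset$. Hence $p_s\le w_g$ for all $s\in T$, so $w_g\in U$ and Lemma \ref{lemma:parity} applies.

$(\Longleftarrow)$ Let $A$ and $X_n$ be as in the definition. We may assume that $A=\Set{a_i}{i<\omega}$ is infinite and that the sets $X_n$ decrease. With $Y_n=X_n\cup\Set{a_i}{i<n}$, the elements $\bigvee Y_n$ of $U$ converge to $\btop$, so $\bigwedge_{n\in Z}\bigvee Y_n\in U$ for some infinite $Z\subseteq\omega$. As $A$ is a maximal antichain, this meet equals $\bigvee Y$, where $Y=\bigcap_{n\in Z}Y_n$. Finally, $Y\setminus X_n$ is finite for all $n\in Z$, hence for all $n<\omega$.
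\end{proof}

The first assertion below is \cite[Theorem 4.6]{bp}; the second is its counterpart for measure.

\begin{corollary} If $U$ is a coherent $P$-ultrafilter on a complete c.c.c.\ Boolean algebra $\B$, then
\[
\fin{\pi(\B)^+}\nleq_{\mathrm T}\langle U,\ge\rangle.
\]
Furthermore, no coherent $P$-ultrafilter on $\B_\omega$ is Tukey maximal.
\end{corollary}
\begin{proof} Such ultrafilters are basic by Proposition \ref{proposition:coherent}. Apply case \eqref{case:category} of Theorem \ref{theorem:main} with $\lambda=\pi(\B)$, and case \eqref{case:measure} with $\lambda=\aleph_0$.
\end{proof}

Our argument needs the $P$-point property on many antichains at once, and so does not decide the following.

\begin{question} If there is a non-principal $P$-point over $\omega$, must some ultrafilter on $\B_\omega$ fail to be Tukey maximal?
\end{question}

\end{document}
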